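\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\II}{\mathbf I}
\newcommand{\HH}{\mathbf H}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\fh}{\mathfrak h}
\newcommand{\un}{\underline}
\newcommand{\ot}{\otimes}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\no}[1]{\par\medskip\noindent\textbf{#1.}\ }

\title{Graded traces and involutions in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction}

\no{0.1}
Let $(W,S)$ be a Coxeter system with $S$ finite, and let $x\mapsto x^*$ be an automorphism of $W$ of order at most two such that $S^*=S$. Put $x^\dagger=(x^*)^{-1}$ and $\II=\{x\in W;\ x^\dagger=x\}$. Let $v$ be an indeterminate, let $u=v^2$, and let $\cM$ be the free $\ZZ[v,v^{-1}]$-module on symbols $a_x$ ($x\in\II$). An action of the Hecke algebra $\HH$ on $\cM$ was found by Lusztig and Vogan \cite{LV1} for Weyl groups, and by Lusztig \cite{L2} in general. In \cite{LV2}, Lusztig and Vogan identified $\cM$ with a Grothendieck group of Soergel bimodules with involution, on which $\HH$ acts by tensoring on both sides. Their main theorem \cite[5.2, 6.2]{LV2} says that for this action $T_s+1$ is given by the four formulas of \cite{LV1}. We give a short proof of that theorem (Theorem 4.3), together with the identification on which it rests (Proposition 2.4).

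The proof in \cite{LV2}, the only one we know of, computes traces on finite dimensional quotients of spaces of homomorphisms. It needs a long series of lemmas to keep various sequences exact in these quotients, then separate arguments for $sw=ws^*$ and $sw\ne ws^*$, and finally the quadratic relation in $\HH$ to find the remaining coefficients.

We take traces on the bimodules themselves. These traces are power series, and they are additive in any stable filtration. The support filtration shows that the coefficient of $a_x$ enters such a trace with the weight
$$\nu_x=\frac{(-u)^{l(x)}}{\det(1-u\theta_x)},$$
where $\theta_x$ is the involution $x\circ *$ of the space of linear forms on the reflection representation. A simple reflection $s$ divides $\II$ into pairs. We show, with no case distinction, that $T_s+1$ replaces both coefficients in a pair by $1+u^2$ times their weighted mean. The four formulas then come from the ratio of two determinants. This is done in \S3 and \S4; the first two sections set up the statement and recall facts about bimodules.

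\no{0.2}
The constructions in 2.1--2.3 are those of \cite{LV2}, which in turn follow \cite[\S11]{L1}. No result of \cite{LV2} is used. Apart from standard properties of Coxeter groups, we assume only the results of Soergel \cite{S} stated in 1.3. In particular we do not need the theorem of Elias and Williamson \cite{EW}, which is used in \cite[\S3]{LV2}. (It is still needed for the applications to positivity and cells in \cite{LV2}, which we do not discuss.)

Proposition 1.4 is also Soergel's \cite[6.6]{S}. We include a proof, which combines his localization at a root with a count of graded dimensions of the kind used in \cite{A}. The compatibility of supports with tensoring in Lemma 3.4 is well known; see for example \cite[\S4.3]{XZ}. The ratios $\nu_x/\nu_1$ are the terms of a series introduced in \cite[5.8]{L2} and studied in \cite{MW}.

\section*{Contents}

1. Soergel bimodules and their stalks.

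2. Bimodules with involution.

3. Graded traces.

4. The action of $T_s+1$.

\section{Soergel bimodules and their stalks}

\no{1.1}
We write $l$ for the length and $\le$ for the Bruhat order. Let $\fh$ be the real reflection representation of \cite[2.1]{S}, with simple roots $\alpha_s$ in the dual space $\fh^\vee$. Let $R$ be the symmetric algebra of $\fh^\vee$, with $\fh^\vee$ in degree $2$, and let $R^{>0}$ be the ideal generated by $\fh^\vee$. The action of $x\in W$ is written $r\mapsto x(r)$. For $s\in S$ we have $R=R^s\oplus\alpha_sR^s$. As in \cite[3.1]{LV2}, $*$ is lifted to a linear involution of $\fh$, so that it acts on $R$ with $x(r)^*=x^*(r^*)$ and $\alpha_s^*=\alpha_{s^*}$. Thus $*$ permutes the positive roots.

For $x\in W$ there are $l(x)$ positive roots $\beta$ with $x^{-1}(\beta)<0$, namely those whose reflection $t$ satisfies $tx<x$. Let $p_x\in R$ be their product.

Let $V$ be a graded real vector space whose components are finite dimensional and vanish in degrees $\ll0$. For a degree preserving endomorphism $g$ we put
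$$\Tr(g,V)=\sum_i\operatorname{tr}(g,V_i)v^i\in\RR((v)),\qquad \Dim V=\Tr(1,V).$$
Shifts are defined by $V[n]_i=V_{i+n}$.

\no{1.2}
Tensor products of bimodules over $R$ are denoted by juxtaposition. Put $E_s=R\ot_{R^s}R$. The category $\cC$ of Soergel bimodules consists of the direct summands of finite direct sums of shifts of the graded bimodules $E_{s_1}\cdots E_{s_k}$ ($k\ge0$). Morphisms have degree $0$. The endomorphism algebra of an object is finite dimensional, hence local if the object is indecomposable.

Let $R_x$ be the left module $R$, with $r$ acting on the right as multiplication by $x(r)$. Its annihilator $J_x\subset R\ot R$ is a prime ideal, and $J_x\not\subset J_y$ for $x\ne y$. Let $Q$ be the fraction field of $R$. Any $M\in\cC$ embeds in $Q\ot_RM$, which is a finite direct sum of bimodules $Q\ot_RR_x$. So each $m\in M$ is uniquely a sum $\sum_xm_x$ of elements of $Q\ot_RM$ with $m_xr=x(r)m_x$ for all $r\in R$. We put
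$$M^x=\{m_x;\ m\in M\},\qquad \un M^x=M^x/R^{>0}M^x=M^x/M^xR^{>0},$$
$$\Gamma_{\ge w}M=\{m\in M;\ m_x=0\text{ unless }x\ge w\}.$$
The \emph{stalk} $M^x$ and the \emph{fibre} $\un M^x$ are graded quotients of $M$.

The annihilator of $m$ is the intersection of the $J_x$ with $m_x\ne0$. Hence $m_x\ne0$ if and only if this annihilator lies in $J_x$. This implies:

(a) \emph{Let $g:M\to N$ be a degree preserving bijection between objects of $\cC$ which is semilinear for a graded algebra automorphism of $R\ot R$ carrying $J_x$ to $J_y$. Then $g$ induces bijections $M^x\to N^y$ and $\un M^x\to\un N^y$.}

\no{1.3}
The Hecke algebra $\HH$ has the $\ZZ[u,u^{-1}]$-basis $\{T_x;\ x\in W\}$, with $T_xT_y=T_{xy}$ if $l(xy)=l(x)+l(y)$ and $(T_s+1)(T_s-u^2)=0$ for $s\in S$. The following results are in \cite[1.10, 5.3, 5.15, 6.4, 6.16]{S}.

(a) \emph{For $M\in\cC$, each $M^x$ is a graded free left $R$-module of finite rank.}

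(b) \emph{The formula $\chi(M)=\sum_{x,i}\dim(\un M^x_i)u^iT_x$ defines a ring isomorphism from the split Grothendieck ring of $\cC$ to $\HH$, and $\chi(E_s)=T_s+1$.}

(c) \emph{Up to isomorphism, the indecomposable objects of $\cC$ are the shifts of certain objects $B_x$ $(x\in W)$. We have $B_x^y=0$ unless $y\le x$, and $B_x^x\cong R_x[l(x)]$.}

In \cite{S} and \cite{LV2} the fibres appear through their duals. Any bimodule map $M\to R_x$ factors through $M^x$, so by (a) the space $\bigoplus_n\operatorname{Hom}(M,R_x[n])\ot_R\RR$ is the graded dual of $\un M^x$.

\no{Proposition 1.4}
\emph{Let $M\in\cC$ and $x\in W$.}

(a) \emph{If $m\in M$ and $m_y=0$ for all $y<x$, then $m_x\in p_xM^x$.}

(b) \emph{The image of $\Gamma_{\ge x}M$ in $M^x$ is $p_xM^x$.}

\begin{proof}
Both assertions pass to shifts, sums and summands, so we may take $M=E_{s_1}\cdots E_{s_k}$.

We prove (a). Let $\beta$ be one of the roots in $p_x$, let $t$ be its reflection, and let $\cO$ be the localization of $R$ at the prime ideal $(\beta)$. Put
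$$\cO_y=\cO\ot_RR_y,\qquad \cO'_y=\cO\ot_{\cO^t}\cO_y\cong\{(a,b)\in\cO_y\oplus\cO_{ty};\ a\equiv b\bmod\beta\}.$$
For $s\in S$, the map $a\ot r\mapsto(a\,y(r),a\,ys(r))$ identifies $\cO_yE_s$ with the set of pairs in $\cO_y\oplus\cO_{ys}$ which are congruent modulo $y(\alpha_s)$. So $\cO_yE_s$ is $\cO'_y$ if $ys=ty$, and is $\cO_y\oplus\cO_{ys}$ otherwise; in the latter case $ty>y$ implies $tys>ys$. Applying $\cO\ot_{\cO^t}$, we find that $\cO'_yE_s$ is $\cO'_y\oplus\cO'_y$ or $\cO'_y\oplus\cO'_{ys}$. By induction on $k$, $\cO\ot_RM$ is a direct sum of bimodules $\cO_y$ with $ty>y$ and bimodules $\cO'_y$. Since $tx<x$, no $\cO_x$ occurs. Hence $m_{tx}=0$ forces $m_x\in\beta\cO M^x$. This holds for every $\beta$ in $p_x$, and $M^x$ is free, so (a) follows.

We prove (b). We may assume $M^x\ne0$. List the $y$ with $M^y\ne0$ as $y_1,\dots,y_n$, so that $y_i<y_j$ implies $i<j$ and so that those with $y\ge x$ come last. Let $G_i$ be the image in $M^{y_i}$ of $\{m;\ m_{y_j}=0\text{ for }j<i\}$. The $G_i$ are the subquotients of a filtration of $M$, and $G_i\subset p_{y_i}M^{y_i}$ by (a). It suffices to show that all these inclusions are equalities. By 1.3(a),
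$$\sum_y\Dim(p_yM^y)=\Dim R\cdot\sum_yv^{2l(y)}\Dim\un M^y.$$
The last sum is the image of $\chi(M)=(T_{s_1}+1)\cdots(T_{s_k}+1)$ under the ring homomorphism $u\mapsto v$, $T_y\mapsto v^{2l(y)}$, so it equals $(1+v^2)^k$. Since also $\sum_i\Dim G_i=\Dim M=(1+v^2)^k\Dim R$, we are done.
\end{proof}

\section{Bimodules with involution}

\no{2.1}
For $N\in\cC$ let $N^\sharp$ be the graded space $N$, with $r\ot r'\in R\ot R$ acting as $r'^*\ot r^*$ does on $N$. The operation $\sharp$ reverses products, and $r\ot r'\mapsto r'^*\ot r^*$ identifies $E_s^\sharp$ with $E_{s^*}$. Hence $N^\sharp\in\cC$. The same formula defines an automorphism of $R\ot R$ carrying $J_x$ to $J_{x^\dagger}$. By 1.2(a) it follows that $(N^\sharp)^{x^\dagger}=N^x$ as graded spaces.

An \emph{involution} of $M\in\cC$ is a degree preserving linear map $\phi:M\to M$ with $\phi^2=1$ and $\phi(rmr')=r'^*\phi(m)r^*$. It is an isomorphism $M^\sharp\to M$, and it induces bijections $M^x\to M^{x^\dagger}$. The pair $(M,\phi)$ is \emph{traceless} if $M$ is the direct sum of two graded subbimodules interchanged by $\phi$.

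Let $\cK_\sharp$ be the split Grothendieck group of the pairs $(M,\phi)$, divided by the span of the traceless pairs. It is a $\ZZ[v,v^{-1}]$-module, with $v[M,\phi]=[M[-1],\phi]$. We have $[M,-\phi]=-[M,\phi]$, because $\phi\oplus(-\phi)$ interchanges the diagonal and the antidiagonal of $M\oplus M$.

\no{2.2}
For $N\in\cC$ let $F_N(M,\phi)$ be $NMN^\sharp$ with the involution $n\ot m\ot n'\mapsto n'\ot\phi(m)\ot n$. The functor $F_N$ is additive and preserves traceless pairs, so it acts on $\cK_\sharp$. We have $F_R\cong1$ and $F_{NN'}\cong F_NF_{N'}$. On $\cK_\sharp$ we also have $F_{N[-1]}=v^2F_N$ and $F_{N\oplus N'}=F_N+F_{N'}$, since the cross terms $NMN'^\sharp\oplus N'MN^\sharp$ form a traceless pair. By 1.3(b), $\cK_\sharp$ is therefore an $\HH$-module, in which $\chi(N)$ acts as $F_N$ and $u$ acts as $v^2$.

\no{2.3}
For $x\in\II$ let $\theta_x$ be the ring involution $r\mapsto x(r^*)$ of $R$. On $M^x$ we have $\phi(rm)=\phi(m)r^*=\theta_x(r)\phi(m)$. We put
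$$\epsilon^x(M,\phi)=\Tr(\phi,\un M^x)\in\ZZ[v,v^{-1}],\qquad \chi'[M,\phi]=\sum_{x\in\II}\epsilon^x(M,\phi)a_x.$$
Traceless pairs give zero, so this defines a $\ZZ[v,v^{-1}]$-linear map $\chi':\cK_\sharp\to\cM$. Under the duality in 1.3, the transpose of $\phi$ on $\un M^x$ is induced by $f\mapsto\theta_x\circ f\circ\phi$. So $\epsilon^x$ and $\chi'$ are the same as in \cite[3.5]{LV2}.

\no{Proposition 2.4}
\emph{The map $\chi':\cK_\sharp\to\cM$ is an isomorphism.}

\begin{proof}
By 1.3(c) and 2.1 we have $B_x^\sharp\cong B_{x^\dagger}$. For $x\in\II$ choose an isomorphism $\psi:B_x^\sharp\to B_x$, scaled so that it acts as $1$ on the line $\un B_x^x$. The endomorphism $\psi^2-1$ of $B_x$ is not invertible, hence is nilpotent. So the binomial series defines an involution $\phi_x=\psi\cdot(\psi^2)^{-1/2}$ of $B_x$. The element $\chi'[B_x,\phi_x]$ is $v^{-l(x)}a_x$ plus a combination of the $a_y$ with $y<x$, so these elements form a basis of $\cM$. It remains to show that the $[B_x,\phi_x]$ generate $\cK_\sharp$.

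Let $(M,\phi)$ be a nonzero pair. Choose an indecomposable summand $B=B_x[n]$ of $M$, with maps $i:B\to M$, $\pi:M\to B$ such that $\pi i=1$.

If $x\in\II$, then $i_\pm=(i\pm\phi i\phi_x)/2$ and $\pi_\pm=(\pi\pm\phi_x\pi\phi)/2$ are morphisms between the pairs $(B,\pm\phi_x)$ and $(M,\phi)$, and $\pi_+i_++\pi_-i_-=1$. As $\operatorname{End}(B)$ is local, one of the two terms is invertible. So one of the pairs $(B,\pm\phi_x)$ is a summand of $(M,\phi)$.

If $x\notin\II$, then $(i,\phi i)$ and $(\pi,\pi\phi)$ are morphisms between the traceless pair $B\oplus B^\sharp$ and $(M,\phi)$. Their composite on $B\oplus B^\sharp$ has diagonal entries $1$, so it is invertible, since $B\not\cong B^\sharp$. Thus a nonzero traceless pair is a summand of $(M,\phi)$.

Induction on the rank of $M$ completes the proof.
\end{proof}

We use $\chi'$ to transfer the action of $\HH$ from $\cK_\sharp$ to $\cM$.

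\section{Graded traces}

\no{3.1}
We fix a pair $(M,\phi)$ and drop the involution from the notation $\epsilon^x(M,\phi)$. For $x\in\II$ let
$$\nu_x=(-u)^{l(x)}\det(1-u\theta_x|\fh^\vee)^{-1}.$$

\no{Lemma 3.2}
\emph{For any $w\in\II$ we have $\Tr(\phi,\Gamma_{\ge w}M)=\sum_{x\in\II;\,x\ge w}\nu_x\epsilon^x(M)$.}

\begin{proof}
The map $\dagger$ preserves length and Bruhat order. So the submodules
$$\Gamma_i=\{m\in\Gamma_{\ge w}M;\ m_x=0\text{ if }l(x)<i\}$$
form a finite $\phi$-stable filtration of $\Gamma_{\ge w}M$. Taking components, we obtain
$$\Gamma_i/\Gamma_{i+1}=\bigoplus_{x\ge w;\ l(x)=i}p_xM^x;$$
the inclusion $\subset$ follows from 1.4(a) and the inclusion $\supset$ from 1.4(b). The involution $\phi$ permutes the summands according to $\dagger$, so only those with $x\in\II$ contribute to the trace.

Let $x\in\II$. Choose a $\phi$-stable graded complement $V$ to $R^{>0}M^x$ in $M^x$. By 1.3(a) we have $M^x=R\ot V$, and $\phi$ acts on it as $\theta_x\ot\phi$. Diagonalizing $\theta_x$ on $\fh^\vee$ gives Molien's formula $\Tr(\theta_x,R)=\det(1-u\theta_x|\fh^\vee)^{-1}$. Hence
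$$\Tr(\phi,M^x)=\det(1-u\theta_x|\fh^\vee)^{-1}\epsilon^x(M).$$
If $\beta$ is one of the roots in $p_x$, then so is $\beta'=-\theta_x(\beta)$, since $\beta'=-(x^{-1}(\beta))^*>0$ and $x^{-1}(\beta')=-\beta^*<0$. Therefore $\theta_x(p_x)=(-1)^{l(x)}p_x$. As $p_x$ has degree $2l(x)$, we get $\Tr(\phi,p_xM^x)=\nu_x\epsilon^x(M)$.
\end{proof}

\no{3.3}
From now on we also fix $s\in S$, and we put $\alpha=\alpha_s$. By 2.2, $(T_s+1)[M,\phi]=[M',\phi']$, where
$$M'=R\ot_{R^s}M\ot_{R^{s^*}}R,\qquad \phi'(r\ot m\ot r')=r'^*\ot\phi(m)\ot r^*.$$
As a module over $R^s\ot R^{s^*}$, $M'$ is the direct sum of the four shifted copies $\alpha^i\ot M\ot\alpha^{*j}$ of $M$, where $i,j\in\{0,1\}$. The group $G=\{1,s\}\times\{1,s^*\}$ acts on $W$ by left and right multiplication. It also acts on $R\ot R$, and $g(J_x)=J_{g\cdot x}$ for $g\in G$.

\no{Lemma 3.4}
\emph{If $w\in\II$ and $sw>w$, then $\Tr(\phi',\Gamma_{\ge w}M')=(1+u^2)\Tr(\phi,\Gamma_{\ge w}M)$.}

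\begin{proof}
Applying $\dagger$ gives $ws^*>w$. By the lifting property of the Bruhat order, the set $\{x;\ x\ge w\}$ is therefore $G$-stable. Let $Y\subset W$ be a finite $G$-stable set outside which the stalks of $M$ and $M'$ vanish. By prime avoidance there is $a\in R\ot R$ such that, for $y\in Y$, we have $a\in J_y$ if and only if $y\ge w$. Replacing $a$ by $\prod_{g\in G}g(a)$, we may assume that $a\in R^s\ot R^{s^*}$. Both in $M$ and in $M'$, the submodule $\Gamma_{\ge w}$ is the kernel of $a$. Hence, by 3.3,
$$\Gamma_{\ge w}M'=\bigoplus_{i,j\in\{0,1\}}\alpha^i\ot\Gamma_{\ge w}M\ot\alpha^{*j}.$$
Now $\phi'(\alpha^i\ot m\ot\alpha^{*j})=\alpha^j\ot\phi(m)\ot\alpha^{*i}$. So the two summands with $i\ne j$ are interchanged, and the other two contribute $1+v^4$ times $\Tr(\phi,\Gamma_{\ge w}M)$.
\end{proof}

\no{Lemma 3.5}
\emph{If $x,y\in\II$ lie in the same $G$-orbit, then $\epsilon^x(M')=\epsilon^y(M')$.}

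\begin{proof}
For $z\in W$ let $j_z:M\to\un{M'}^z$ send $m$ to the class of $1\ot m\ot1$. This map is surjective, because $1\ot M\ot1$ generates the bimodule $M'$ and $R^{>0}$ kills the fibre on both sides. For $z\in\II$ it intertwines $\phi$ with $\phi'$, so $\epsilon^z(M')=\Tr(\phi,M/\ker j_z)$.

The group $G$ acts semilinearly on $M'$ through the two outer factors, and it fixes each $1\ot m\ot1$. By 1.2(a), $g\in G$ induces a bijection $\un{M'}^z\to\un{M'}^{g\cdot z}$ carrying $j_z$ to $j_{g\cdot z}$. Hence $\ker j_x=\ker j_y$.
\end{proof}

\section{The action of $T_s+1$}

\no{4.1}
For $z\in\II$ put $\tilde z=sz$ if $sz=zs^*$, and $\tilde z=szs^*$ otherwise. In the second case $l(\tilde z)=l(z)\pm2$, by the exchange condition. So $\II$ is the disjoint union of the pairs $\{w,\tilde w\}$, where $w$ runs through $\II'=\{w\in\II;\ sw>w\}$. Each pair lies in one $G$-orbit. For $w\in\II'$ we set
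$$(r_w,r_{\tilde w})=\begin{cases}(u+1,\ u^2-u)&\text{if }sw=ws^*,\\ (1,\ u^2)&\text{if }sw\ne ws^*.\end{cases}$$
In both cases $r_w+r_{\tilde w}=1+u^2$.

\no{Lemma 4.2}
\emph{For $w\in\II'$ we have $\nu_{\tilde w}/\nu_w=r_{\tilde w}/r_w$.}

\begin{proof}
If $sw\ne ws^*$, then $\theta_{\tilde w}=s\theta_ws$ is conjugate to $\theta_w$, and the ratio is $(-u)^2$.

If $sw=ws^*$, then $\theta_w(\alpha)=w(\alpha_{s^*})$ is a positive root (as $ws^*>w$) with reflection $ws^*w^{-1}=s$, so it equals $\alpha$. Hence $\theta_w$ and $\theta_{\tilde w}=s\theta_w$ act on $\RR\alpha$ as $1$ and $-1$ respectively, and they agree on $\fh^\vee/\RR\alpha$. The ratio is $-u(1-u)/(1+u)$.
\end{proof}

\no{Theorem 4.3}
(a) \emph{For any pair $(M,\phi)$ and any $w\in\II'$ we have}
$$\epsilon^w(M')=\epsilon^{\tilde w}(M')=r_w\epsilon^w(M)+r_{\tilde w}\epsilon^{\tilde w}(M).$$

(b) \emph{For $z\in\II$, the action of $T_s+1$ on $a_z\in\cM$ is given by}
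$$(T_s+1)a_z=\begin{cases}
(u+1)(a_z+a_{sz})&\text{if }sz=zs^*>z,\\
(u^2-u)(a_z+a_{sz})&\text{if }sz=zs^*<z,\\
a_z+a_{szs^*}&\text{if }sz\ne zs^*,\ sz>z,\\
u^2(a_z+a_{szs^*})&\text{if }sz\ne zs^*,\ sz<z.
\end{cases}$$

\begin{proof}
For $x\in\II$ put $d_x=\nu_x\bigl(\epsilon^x(M')-(1+u^2)\epsilon^x(M)\bigr)$; all but finitely many $d_x$ are zero. Let $w\in\II'$. Lemma 3.2, applied to $M$ and to $M'$, and Lemma 3.4 show that the sum of the $d_x$ over all $x\in\II$ with $x\ge w$ is zero. This set of $x$ is a union of pairs, because $\{x;\ x\ge w\}$ is $G$-stable. Thus
$$\sum_{y\in\II';\ y\ge w}(d_y+d_{\tilde y})=0\qquad\text{for all }w\in\II'.$$
It follows that $d_w+d_{\tilde w}=0$ for all $w\in\II'$, since a maximal exception would contradict this identity. By Lemma 4.2 this means that
$$r_w\epsilon^w(M')+r_{\tilde w}\epsilon^{\tilde w}(M')=(1+u^2)\bigl(r_w\epsilon^w(M)+r_{\tilde w}\epsilon^{\tilde w}(M)\bigr).$$
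By Lemma 3.5 we have $\epsilon^w(M')=\epsilon^{\tilde w}(M')$. Dividing by $r_w+r_{\tilde w}=1+u^2$, we obtain (a).

Part (a) says that $T_s+1$ agrees with the linear map $a_z\mapsto r_z(a_z+a_{\tilde z})$ on every element $\chi'[M,\phi]$. These elements generate $\cM$ by Proposition 2.4. This proves (b).
\end{proof}

The formula for $\epsilon^w(M')$ in (a) is Theorem 5.2 of \cite{LV2}, and (b) is Theorem 6.2 of \cite{LV2}.

\end{document}
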